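\documentclass[12pt]{article}
\usepackage{amssymb,latexsym,amsmath}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\cqfd{\mbox{ }\nolinebreak\hfill\rule{2.5mm}{2.5mm}\medbreak\par}

\newtheorem{theo}{\textsc{Theorem}}[section]
\newtheorem{pro}[theo]{\textsc{Proposition}}
\newtheorem{lem}[theo]{\textsc{Lemma}}

\title{Centered Hardy--Littlewood maximal functions for Grushin operators: a proof by ellipsoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\vspace{-1.5cm}

{\bf Abstract.} Let $M$ be the centered Hardy--Littlewood maximal function on $\R^n\times\R$ built from either the Carnot--Carath\'eodory distance or the Kor\'anyi-type pseudo-distance of the Grushin operator $\Delta_G=\Delta_x+|x|^2\partial_u^2$. We give a short proof of H.-Q.~Li's inequality $\|Mf\|_{L^{1,\infty}}\le Ln\|f\|_1$, with $L$ independent of $n$. Each ball fills a fixed proportion of an ellipsoid, and this reduces the problem to two elementary convolution semigroups. Neither the heat kernel of $\Delta_G$ nor its geodesics are used.

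\medskip

{\bf Mathematics Subject Classification (2020):} 42B25, 43A80

\medskip

{\bf Key words and phrases:} Centered maximal function; Grushin operator; Carnot--Carath\'eodory distance; ellipsoids; maximal ergodic theorem

\section{Introduction}

We work on $\R^n_x\times\R_u$, $n\ge1$, with Lebesgue measure and the Grushin operator
\[
\Delta_G=\sum_{i=1}^n(X_i^2+U_i^2),\qquad X_i=\frac{\partial}{\partial x_i},\quad U_i=x_i\frac{\partial}{\partial u}.
\]
An absolutely continuous path $(\xi,\eta):[0,1]\to\R^n\times\R$ is \emph{horizontal} if $\dot\eta=b\cdot\xi$ for some measurable control $b:[0,1]\to\R^n$. Its \emph{length} with this control is
\[
\int_0^1\big(|\dot\xi|^2+|b|^2\big)^{1/2}\,dt.
\]
The Carnot--Carath\'eodory distance $d_{CC}(g,g')$ of the fields $X_i,U_i$ is the infimum of the lengths of horizontal paths from $g=(x,u)$ to $g'=(x',u')$. The pseudo-distance introduced in \cite{Li12} is
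\begin{equation}\label{dK}
d_K(g,g')=\Big(\sqrt{(|x|^2+|x'|^2)^2+4(u-u')^2}-2x\cdot x'\Big)^{1/2}.
\end{equation}
Write $B_{CC}(g,r)$ and $B_K(g,r)$ for the corresponding open balls. Taking $B=B_{CC}$ or $B=B_K$ in
\[
Mf(g)=\sup_{r>0}\frac1{|B(g,r)|}\int_{B(g,r)}|f|
\]
defines $M_{CC}$ and $M_K$. Our purpose is to reprove the main theorem of \cite{Li12}.

\begin{theo}[H.-Q. Li]\label{TH}
Let $M$ be $M_K$ or $M_{CC}$. With an absolute constant $L$, for instance $L=14000$,
\begin{equation}\label{main}
\|Mf\|_{L^{1,\infty}}\le Ln\|f\|_1,\qquad \forall n\ge1,\ f\in L^1(\R^n\times\R).
\end{equation}
\end{theo}

For Euclidean balls, the bound $O(n)$ is due to Stein and Str\"omberg \cite{SS83}, who dominated ball averages by time averages of the heat semigroup and applied the Hopf--Dunford--Schwartz theorem. Li carried this scheme over to Heisenberg groups \cite{Li09} and to $\Delta_G$ \cite{Li12}; see \cite{LQ14,BL26} for groups of Heisenberg type and their generalizations. The general metric theory of Naor and Tao \cite{NT10} gives only $O(n\ln n)$. In the Euclidean case, Spector and Stockdale \cite{SS26} have recently obtained $O(\sqrt n\ln n)$.

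The argument of \cite{Li12} is the only earlier proof of Theorem \ref{TH} that we know. It starts from the explicit heat kernel of $\Delta_G$ and derives asymptotics of the Poisson kernel, uniform in $n$, by shifting a contour. This settles $M_K$. To pass to $M_{CC}$, it uses the explicit formula for $d_{CC}$ and a series of trigonometric inequalities, some of them checked with computer algebra.

Our starting point is that the semigroup need not be generated by $\Delta_G$. We show from the definitions that both balls with center $(x,u)$ and radius $r$ lie in the ellipsoid with $n$ horizontal semi-axes $r$ and vertical semi-axis $r(r+|x|)$, and fill at least $1/16$ of it. Changing the vertical semi-axis by a bounded factor changes the volume by a bounded factor, whatever $n$ is. We may therefore replace $r(r+|x|)$ by a multiple of $r^2$ when $r\ge|x|/2$, and by a multiple of $2^jr$ when $r<|x|/2$ and $|x|\sim2^j$. The resulting families are translation invariant. They are controlled by products of a Gaussian in $x$ with, respectively, a Cauchy or a Gaussian kernel in $u$. Apart from Stirling's formula, the only result quoted in the proof is the Hopf--Dunford--Schwartz theorem.

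Several ingredients have precedents. The comparison of Grushin balls with boxes of sides $r$ and $r(r+|x|)$, and the distinction between the two ranges of $r$, are classical \cite{FL83,RS08}. That comparison is too coarse here: enlarging the horizontal radius by a fixed factor has an exponential cost, and even the cylinder circumscribed about our ellipsoid costs a factor of order $\sqrt n$. The factorization \eqref{ballK} below is from \cite{Li12}. Its second appendix uses it to bound $M_K$ by a composition of two Euclidean maximal operators, which handles $p>1$ (see also \cite{DK17}) but not the endpoint. Section \ref{S3} adapts the Gaussian computation of \cite{SS83} (compare \cite{SS26}) by modifying one coordinate. A semigroup fitted to nonisotropic dilations was used for $L^2$ bounds in high dimension by Parissis \cite{P08}.

Section \ref{S2} compares balls with ellipsoids, Section \ref{S3} contains the kernel estimate, and Section \ref{S4} proves Theorem \ref{TH} for both maximal functions at once. The appendix, which is not needed for that proof, combines our reduction with \cite{NT10,SS26} to replace $n$ by $\sqrt n\ln^2(n+1)$ in \eqref{main}.

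\subsection{Notations}

We put $N=n+1$. The measure and the indicator of a set $E$ are $|E|$ and $\chi_E$, and $\|f\|_{L^{1,\infty}}=\sup_{\lambda>0}\lambda|\{|f|>\lambda\}|$. For $g=(x,u)$ and $r,h>0$, let
\[
E(g;r,h)=\Big\{(x+z,u+s):\ \frac{|z|^2}{r^2}+\frac{s^2}{h^2}<1\Big\},
\qquad |E(g;r,h)|=\frac{\pi^{N/2}\,r^nh}{\Gamma(\frac N2+1)}.
\]
The mean of $|f|$ over $E(g;r,h)$ is denoted by $A_{r,h}f(g)$. Since the volume is linear in $h$,
\begin{equation}\label{stretch}
A_{r,h}f\le3A_{r,h'}f\qquad\mbox{whenever } h\le h'\le3h.
\end{equation}
Finally, for $\gamma\in\{1,2\}$ and $a>0$, we set
\[
M_{\gamma,a}f=\sup_{r>0}A_{r,ar^\gamma}f.
\]

\section{Comparison of the balls with an ellipsoid}\label{S2}

\begin{pro}\label{P1}
Let $g=(x,u)$, $r>0$ and $E=E(g;r,r(r+|x|))$. If $B$ is $B_K(g,r)$ or $B_{CC}(g,r)$, then
\[
B\subset E\qquad\mbox{and}\qquad |B|\ge\frac1{16}|E|.
\]
\end{pro}

{\bf Proof.} Write points as $g'=(x+z,u+s)$. Then $E$ is described by
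\[
|z|<r,\qquad |s|<(|x|+r)\sqrt{r^2-|z|^2}.
\]
Let $S$ be the set described by
\[
x\cdot z\ge0,\qquad |z|<r,\qquad |s|<\tfrac12(|x|+|z|)\sqrt{r^2-|z|^2}.
\]
It is enough to check that $S\subset B\subset E$ and that $|S|\ge|E|/16$.

\subsection{The case $B=B_K(g,r)$}

Put $x'=x+z$ and $R^2=|x|^2+|x'|^2$. By \eqref{dK}, $g'\in B$ if and only if $r^2+2x\cdot x'>R^2$ and $4s^2<(r^2+2x\cdot x')^2-R^4$. Factoring the difference of squares, these conditions read
\begin{equation}\label{ballK}
|z|<r,\qquad 4s^2<(r^2-|z|^2)\big(r^2+|2x+z|^2\big).
\end{equation}
For $|z|<r$ we have $r^2+|2x+z|^2\le4(|x|+r)^2$, so $B\subset E$. If moreover $x\cdot z\ge0$, then $r^2+|2x+z|^2\ge4|x|^2+2|z|^2\ge(|x|+|z|)^2$, so $S\subset B$.

\subsection{The case $B=B_{CC}(g,r)$}

Let $(\xi,\eta)$ be a horizontal path from $g$ to $g'$ with control $b$ and length less than $r$. Along it $|\xi|\le|x|+r$, hence $|\dot\eta|\le(|x|+r)|b|$. The path $\big(\xi,\eta/(|x|+r)\big)$ thus has Euclidean length less than $r$. Therefore $|z|^2+s^2/(|x|+r)^2<r^2$, that is, $g'\in E$.

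Now let $g'\in S$, which forces $|x|+|z|>0$. Take $\xi(t)=x+tz$ and put
\[
m=\int_0^1|\xi|^2\,dt=|x|^2+x\cdot z+\frac{|z|^2}3\ \ge\ |x|^2+\frac{|z|^2}3\ \ge\ \frac{(|x|+|z|)^2}4.
\]
The control $b=s\,\xi/m$ satisfies $\int_0^1b\cdot\xi\,dt=s$, so it yields a horizontal path from $g$ to $g'$. By the Cauchy--Schwarz inequality, the square of its length is at most
\[
\int_0^1\big(|z|^2+|b|^2\big)\,dt=|z|^2+\frac{s^2}m<r^2.
\]
Hence $S\subset B$.

\subsection{Estimate of $|S|$}

On the unit ball of $\R^{n+1}$, the square of each coordinate has mean $1/(n+3)$. So the mean of $|z|^2/r^2$ over $E$ is $n/(n+3)\ge1/4$. As $|z|\ge|z|^2/r$ on $E$, the mean of $|z|$ is at least $r/4$. Comparing the vertical sections of $S$ and $E$, and using the symmetry $z\mapsto-z$, we get
\[
|S|\ge\frac12\int_E\frac{|x|+|z|}{2(|x|+r)}\,dg'\ge\frac{|x|+r/4}{4(|x|+r)}\,|E|\ge\frac{|E|}{16}.
\]
This proves Proposition \ref{P1}. \cqfd

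\section{Uniform lower estimate for two product kernels}\label{S3}

For $\gamma\in\{1,2\}$ and $t>0$, define on $\R^n\times\R$
\[
k_t(z,s)=(2\pi t)^{-n/2}e^{-|z|^2/(2t)}\,q_t(s),\qquad
q_t(s)=\begin{cases}(2\pi t)^{-1/2}e^{-s^2/(2t)}&\mbox{if }\gamma=1,\\[2mm]
\dfrac1\pi\,\dfrac{\sqrt2\,t}{2t^2+s^2}&\mbox{if }\gamma=2.\end{cases}
\]
Each factor is a Gauss or a Cauchy kernel. So the $k_t$ are even probability densities, they satisfy $k_t*k_{t'}=k_{t+t'}$, and they form an approximate identity as $t\to0$. Since $(1+v)^{-1}\ge e^{-v}$ for $v\ge0$, in both cases
\begin{equation}\label{gauss}
k_t(z,s)\ge\pi^{-1/2}(2\pi)^{-N/2}\,t^{-(n+\gamma)/2}\exp\Big(-\frac{|z|^2}{2t}-\frac{s^2}{2t^\gamma}\Big).
\end{equation}

\begin{pro}\label{P2}
For $\tau>0$, let $E_\tau=\{(z,s):\ |z|^2/\tau+s^2/\tau^\gamma<N\}$. Then
\[
\frac{\chi_{E_\tau}}{|E_\tau|}\le18N\cdot\frac1{2\tau}\int_0^{2\tau}k_t\,dt.
\]
\end{pro}

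{\bf Proof.} Let $(z,s)\in E_\tau$ and $t=\theta\tau$ with $1\le\theta\le1+N^{-1/2}$. Because $\theta^\gamma\ge\theta$, we have $|z|^2/t+s^2/t^\gamma\le N/\theta$. Also
\[
|E_\tau|=\frac{(\pi N)^{N/2}\,\tau^{(n+\gamma)/2}}{\Gamma(\frac N2+1)}.
\]
Thus \eqref{gauss} gives
\[
|E_\tau|\,k_t(z,s)\ge\frac1{\sqrt\pi}\,\frac{(N/2)^{N/2}}{\Gamma(\frac N2+1)}\,\theta^{-(n+\gamma)/2}e^{-N/(2\theta)}.
\]
By Stirling's formula, $\Gamma(y+1)\le3\sqrt y\,(y/e)^y$ for $y\ge1$. Using this with $y=N/2$, together with $\theta^{-(n+\gamma)/2}\ge2^{-1/2}\theta^{-N/2}$, we find
\[
|E_\tau|\,k_t(z,s)\ge\frac1{3\sqrt{\pi N}}\exp\Big(-\frac N2\Big(\ln\theta+\frac1\theta-1\Big)\Big).
\]
From $\ln\theta\le\theta-1$ we get $\ln\theta+\theta^{-1}-1\le(\theta-1)^2/\theta\le1/N$. Hence
\[
|E_\tau|\,k_t(z,s)\ge\frac1{3\sqrt{\pi eN}}\ge\frac1{9\sqrt N}.
\]
The admissible values of $t$ form a subinterval of $[0,2\tau]$ of length $\tau/\sqrt N$. Integrating over it proves the proposition. \cqfd

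\section{Proof of Theorem \ref{TH}}\label{S4}

We use the Hopf--Dunford--Schwartz theorem \cite[Lemma VIII.7.6, pp.~690--691]{DS58} in the following form. \emph{If $(T_t)_{t\ge0}$ is a strongly continuous semigroup on $L^1(\R^N)$ whose operators are contractions for both the $L^1$ and the $L^\infty$ norms, then}
\begin{equation}\label{HDS}
\Big\|\sup_{\sigma>0}\Big|\frac1\sigma\int_0^\sigma T_tf\,dt\Big|\,\Big\|_{L^{1,\infty}}\le2\|f\|_1,\qquad\forall f\in L^1(\R^N).
\end{equation}

\begin{lem}\label{L1}
For $\gamma\in\{1,2\}$ and every $a>0$, we have $\|M_{\gamma,a}f\|_{L^{1,\infty}}\le36N\|f\|_1$.
\end{lem}

{\bf Proof.} If $F(x,u)=f(x,\kappa u)$ with $\kappa>0$, then $M_{\gamma,a}F(x,u)=M_{\gamma,\kappa a}f(x,\kappa u)$. So the weak $(1,1)$ norm of $M_{\gamma,a}$ does not depend on $a$, and we may take $a=N^{(1-\gamma)/2}$. With this choice, $E(g;r,ar^\gamma)=g+E_\tau$ for $\tau=r^2/N$. Proposition \ref{P2} then gives
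\[
M_{\gamma,a}f\le18N\sup_{\sigma>0}\frac1\sigma\int_0^\sigma k_t*|f|\,dt,
\]
and we apply \eqref{HDS} to the semigroup $T_tf=k_t*f$. \cqfd

Now let $M$ be $M_K$ or $M_{CC}$, and let $g=(x,u)$. By Proposition \ref{P1},
\[
Mf(g)\le16\sup_{r>0}A_{r,\,r(r+|x|)}f(g).
\]
For $j\in\Z$, let $f_j$ equal $f$ on $\{(x',u'):\ 2^{j-1}<|x'|<2^{j+2}\}$ and $0$ elsewhere. A point belongs to at most three of these sets, so $\sum_j\|f_j\|_1\le3\|f\|_1$.

\medskip

\emph{Case 1: $r\ge|x|/2$.} Here $r^2\le r(r+|x|)\le3r^2$, and \eqref{stretch} gives
\[
A_{r,\,r(r+|x|)}f(g)\le3M_{2,3}f(g).
\]

\emph{Case 2: $r<|x|/2$.} Choose $j$ with $2^j\le|x|<2^{j+1}$. On $E(g;r,r(r+|x|))$ we have $|x|/2<|x'|<3|x|/2$, so $f=f_j$ there. Since $2^jr\le r(r+|x|)\le3\cdot2^jr$, \eqref{stretch} gives
\[
A_{r,\,r(r+|x|)}f(g)\le3M_{1,3\cdot2^j}f_j(g).
\]

Consequently, for every $\lambda>0$,
\begin{equation}\label{red}
\{Mf>48\lambda\}\subset\{M_{2,3}f>\lambda\}\cup\bigcup_{j\in\Z}\{M_{1,3\cdot2^j}f_j>\lambda\}.
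\end{equation}
By Lemma \ref{L1},
\[
\lambda\,|\{Mf>48\lambda\}|\le36N\Big(\|f\|_1+\sum_{j\in\Z}\|f_j\|_1\Big)\le144N\|f\|_1.
\]
Thus $\|Mf\|_{L^{1,\infty}}\le6912(n+1)\|f\|_1\le14000\,n\|f\|_1$, and Theorem \ref{TH} is proved. \cqfd

\section{Appendix. Transfer of Euclidean bounds}

In this appendix, $\|\cdot\|$ is the operator norm from $L^1$ to $L^{1,\infty}$, and $C$ denotes absolute constants. Let $W_N\ge1$ be this norm for the centered maximal operator over Euclidean balls in $\R^N$.

\begin{theo}\label{TH2}
For $M=M_K$ or $M=M_{CC}$, and all $n\ge1$,
\[
\|M\|\le C\,W_{n+1}\ln(n+1).
\]
\end{theo}

{\bf Remark.} Theorem 1.1 of the preprint \cite{SS26} states that $W_N\le C\sqrt N\ln(1+N)$. Combined with Theorem \ref{TH2}, it gives $\|M\|\le C\sqrt n\,\ln^2(n+1)$.

\medskip

{\bf Proof.} We need the case $p=1$, $K=5$ of the localization theorem \cite[Theorem 1.1]{NT10}. \emph{Let $(X,d)$ be a separable metric space with a Radon measure $\mu$ for which balls have positive finite measure. Suppose that, for some $\nu\ge1$, the closed balls satisfy $\mu(B(p,(1+1/\nu)r))\le5\mu(B(p,r))$ for all $p\in X$ and $r>0$. If $\mathcal M_I$ is the centered maximal operator with radii in $I$, then}
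\begin{equation}\label{NT}
\|\mathcal M_{(0,\infty)}\|\le C\Big(1+\sup_{\rho>0}\|\mathcal M_{[\rho,\nu\rho]}\|\Big).
\end{equation}

The scaling argument of Lemma \ref{L1} shows that $\|M_{1,a}\|=W_N$ and $\|M_{2,3}\|=\|M_{2,1}\|$. In view of \eqref{red}, it remains to prove that $\|M_{2,1}\|\le CW_N\ln N$.

The closure of $E(0;r,r^2)$ is $rD_r$, where $D_r=\{|z|^2+s^2/r^2\le1\}$ is convex, symmetric and increasing in $r$. Hence $rD_r+r'D_{r'}\subset(r+r')D_{r+r'}$. The translates of the sets $rD_r$ are therefore the closed balls of a metric on $\R^N$, namely the parabolic metric of Fabes and Rivi\`ere \cite{FR66}. Its maximal operator is $M_{2,1}$. The volume of the balls is proportional to $r^{n+2}$, so \eqref{NT} applies with $\nu=n+2$.

For $\beta\le r\le2\beta$ we have $r^2\le2\beta r\le2r^2$. By \eqref{stretch}, $\mathcal M_{[\beta,2\beta]}f\le3M_{1,2\beta}f$, and so $\|\mathcal M_{[\beta,2\beta]}\|\le3W_N$. An interval $[\rho,\nu\rho]$ is covered by at most $1+\log_2\nu$ intervals $[\beta,2\beta]$. Adding the measures of the level sets gives $\|\mathcal M_{[\rho,\nu\rho]}\|\le3(1+\log_2\nu)W_N$, and \eqref{NT} completes the proof. \cqfd

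\end{document}
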